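\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathsf M}
\newcommand{\be}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
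\DeclareMathOperator{\dep}{depth}

\title[Permutations with prescribed Robinson--Schensted shape]
{Scaling limits and frozen corners of random permutations
with prescribed Robinson--Schensted shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniform random permutation among those with a given
Robinson--Schensted shape, where the shape has $n$ boxes, has $O(\sqrt n)$ rows
and columns, and converges after rescaling. Its large-scale picture was known
for rectangular shapes, by work of Romik (2006). For an arbitrary limit shape,
we establish:
\begin{itemize}
\item convergence to a deterministic permuton, given by a variational formula
built from the infinite bead process;
\item an explicit necessary and sufficient condition for a corner rectangle of
the unit square to carry no mass.
\end{itemize}
The second result extends Romik's limit curve to all shapes. The first implies
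that uniform permutations with no increasing subsequence longer than $a\sqrt n$
have a permuton limit, for every $a>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Robinson--Schensted correspondence attaches to each permutation a Young
diagram, called its \emph{shape}, which records the sizes of the largest unions
of monotone subsequences \cite{Gre74}. The shape of a random permutation is well
understood. Its limit was found by Logan--Shepp and Vershik--Kerov in the
uniform case \cite{LS77,VK77}, and Sj\"ostrand \cite{Sjo23} proved that a limit
exists for samples of any planar density; see \cite{Rom15} for background.

This paper is about the converse question: \emph{what does a typical permutation
of a given large shape look like?} Romik \cite{Rom06} answered it for the
extremal Erd\H{o}s--Szekeres permutations, whose shape is a square. For squares,
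and more generally for rectangles, all bumping routes are straight, so that the
permutation can be read directly from the limiting surfaces of Pittel and Romik
\cite{PR07}. This simplification is not available for other shapes. Ayyer and
Banerjee \cite{AB22} studied inversions of permutations with a fixed shape.
Recently, Erickson \cite{Eri26} asked for the probability that $\sigma(i)=j$
given the shape of $\sigma$, and computed it for hooks, two-row shapes and
rectangles. To our knowledge, even the existence of a scaling limit has been open
for non-rectangular diagrams with $O(\sqrt n)$ rows and columns.

The difficulty is that the inverse correspondence is driven by comparisons
between neighbouring entries of the two tableaux, which their limiting surfaces
do not record. We overcome it with the idea of Borga, Boutillier, F\'eray and
M\'eliot \cite{BBFM23}: a Poissonized tableau is a determinantal process, and it
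is locally a bead process whose parameters solve one complex equation. Our
results are the following.
\begin{itemize}
\item For every limit shape, the permutation converges to a deterministic
permuton, which is given by a variational formula (Theorem~\ref{thm:limit}). In
particular, the sums of Erickson's probabilities over macroscopic blocks,
divided by $n$, converge.
\item We compute the regions near the four corners of the square that this
permuton avoids (Theorem~\ref{thm:frozen}). For dilations of a fixed diagram,
they are bounded by algebraic curves (Corollary~\ref{cor:algebraic}).
\item Uniform permutations whose monotone subsequences are constrained at scale
$\sqrt n$ have a permuton limit (Corollary~\ref{cor:avoid}).
\end{itemize}

\subsection{Permutons, profiles and Poissonized tableaux}
A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals.
Permutations $\sigma_n$ of size $n$ converge to a permuton $\pi$ if
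$\frac1n\sum_k\delta_{(k/n,\sigma_n(k)/n)}\to\pi$ weakly. This is equivalent to
the convergence of all pattern densities; see the survey \cite{BFW26}.

The box $(i,j)$ of a diagram lies in row $i$ and column $j$, and row $i+1$ is
said to be below row $i$. The \emph{profile} $\omega_\la$ is the upper boundary
of $\la$ in the Russian convention, where this box has centre $(j-i,i+j-1)$ and
area $2$. We write $N=\sqrt n$, and ``w.h.p.'' means with probability tending to
$1$. Our standing assumption, in which $n$ may run along a subsequence, is:
\begin{itemize}
\item[(H)] the diagram $\la=\la^{(n)}$ has $n$ boxes and at most $AN$ rows and
columns, for a constant $A$, and $N^{-1}\omega_\la(Nx)$ converges uniformly to a
function $\omega(x)$.
\end{itemize}
We assume no further regularity of $\omega$. The boundary point above $x$ has row
coordinate
\[
y(x):=\tfrac12(\omega(x)-x)=\lim N^{-1}\#\{i\ge1:\la_i-i\ge Nx\},
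\]
and column coordinate $y(x)+x$. Put $\theta=-y'\in[0,1]$. Following Kerov
\cite{Ker93,Ker00}, we encode $\omega$ by the function
\begin{equation}\label{eq:F}
F(z):=z\exp\Big(\int_\R\frac{\theta(u)-\mathbf 1_{u<0}}{u-z}\,du\Big)
=z-\int\frac{\rho(du)}{z-u}.
\end{equation}
The second equality defines a probability measure $\rho$ on $[-A,A]$, the
\emph{cotransition measure}. We have $\arg F(x+\I0)=\pi\theta(x)$ almost
everywhere. If $\omega$ has slopes $\pm1$, with minima and maxima
$a_0<b_1<a_1<\dots<b_m<a_m$, then $F(z)=\prod(z-a_i)/\prod(z-b_i)$ and
$\supp\rho=\{b_1,\dots,b_m\}$.

A \emph{uniform Poissonized tableau} $T$ of shape $\la$ is a uniform point of the
polytope of fillings $\la\to[0,1]$ that increase along rows and columns. We draw
it in two ways, along diagonals (also called \emph{threads}) and along rows:
\[
\sM_N=\{(j-i,\,NT(i,j)):(i,j)\in\la\},\qquad
\Pi_N=\{(i,\,NT(i,j)):(i,j)\in\la\}.
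\]
The second coordinate is called the \emph{height}. We identify each box with its
point in $\Pi_N$. Two points of the plane are \emph{comparable} if one is
strictly larger than the other in both coordinates. A \emph{route} is a set of
pairwise comparable points; the columns of $T$ are examples.

\subsection{The limiting permuton}
For $(x,t)\in\R\times(0,1)$, the \emph{critical equation} of \cite{BBFM23} reads
\begin{equation}\label{eq:critical}
U=(1-t)\,F(x+U).
\end{equation}
The \emph{liquid region} $L$ is the set of $(x,t)$ for which it has a solution
with $\Im U>0$. This solution is unique (Lemma~\ref{lem:critical}). We set
$V=U/(1-t)$ and $\alpha=\Im V$ on $L$, $\alpha=0$ elsewhere, and
\begin{equation}\label{eq:yxt}
y(x,t):=\max(-x,0)+\frac1\pi\int_0^t\alpha(x,t')\,dt'.
\end{equation}

Near a point $Np$ with $p\in\R^2$, the set $\Pi_N$ resembles a stationary point
process $\Pi^p$ (Proposition~\ref{prop:rows}). If $p=(y(x,t),t)$ with
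$(x,t)\in L$, then $\Pi^p$ is the bead process of parameter $V(x,t)$, drawn along
its rows. Otherwise it is empty. For $\xi$ in the cone
$\cC=\{\xi\in\R^2:\xi_1<0<\xi_2\}$, let $\Psi(p,\xi)$ be the largest density of
points of $\Pi^p$ that can be covered by routes following the integer level lines
of $z\mapsto\xi\cdot z$ (see Definition~\ref{def:cell}). This is a concave
function of $\xi$, and it depends on $p$ only through $V$.

We call a function on a rectangle \emph{admissible} if it is continuous and
piecewise affine, with finitely many polygonal pieces and all gradients in $\cC$.
Let $\cV$ be the set of non-negative admissible functions on $[0,A]\times[0,1]$,
and let $B_s=[0,A]\times[s,1]$.

\begin{theorem}\label{thm:limit}
Assume \textup{(H)}, and let $\sigma_n$ be uniform among the permutations of
shape $\la^{(n)}$. Then $\sigma_n$ converges in probability to a deterministic
permuton $\pi_\omega$ that depends only on $\omega$. For $s,t\in[0,1)$,
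\begin{multline}\label{eq:variational}
\pi_\omega\big((s,1]\times(t,1]\big)=\sup_{v,w\in\cV}\Big\{
\int_{B_s}\Psi(p,\nabla v(p))\,dp+\int_{B_t}\Psi(p,\nabla w(p))\,dp\\
-\int_0^A\max\big(v(y,1),w(y,1)\big)\,dy\Big\}.
\end{multline}
\end{theorem}

\subsection{The frozen corners}
We can decide explicitly when \eqref{eq:variational} vanishes. For $u\ge0$, the
function $1/(F(z)+u)$ is the Cauchy transform $\int m_u(dx)/(z-x)$ of a
probability measure $m_u$, which depends continuously on $u$. Define
\begin{equation}\label{eq:h}
h_x(c):=\int_0^c m_u\big((-\infty,x]\big)\,du,\qquad
h_x^*(s):=\sup_{c\ge0}\,\big(cs-h_x(c)\big).
\end{equation}

\begin{theorem}\label{thm:frozen}
For $s,t\in[0,1)$, we have $\pi_\omega((s,1]\times(t,1])=0$ if and only if
\begin{equation}\label{eq:frozen}
h_x^*(s)+h_x^*(t)\ge y(x)\qquad\text{for all }x\in\supp\rho.
\end{equation}
If the $\la^{(n)}$ are dilations of a fixed diagram and \eqref{eq:frozen} holds,
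then for all $s'>s$ and $t'>t$, w.h.p.\ there is no $k$ with $k>s'n$ and
$\sigma_n(k)>t'n$.
\end{theorem}

We call the set of $(s,t)$ satisfying \eqref{eq:frozen} the north-east
\emph{frozen corner}. Reversing the positions or the values of a permutation
transposes its shape. Hence the south-west frozen corner is obtained by a
half-turn, and the other two by reflection, after replacing $\omega(x)$ with
$\omega(-x)$.

\subsection{Applications to simple shapes and to short monotone subsequences}
The two statements below are proved in Section~\ref{sec:applications}.

\begin{corollary}\label{cor:algebraic}
Suppose that $\omega$ has slopes $\pm1$ and extrema $a_0<b_1<\dots<a_m$. Let
$z_0(c)<\dots<z_m(c)$ be the roots of $\prod_i(z-a_i)+c\prod_i(z-b_i)$. Then
\[
h_{b_j}(c)=\sum_{i<j}\big(a_i-z_i(c)\big),\qquad 1\le j\le m,
\]
and the frozen corners are bounded by finitely many algebraic arcs. For a
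rectangle with $kN$ rows and $N/k$ columns, condition \eqref{eq:frozen} becomes
\[
\Big(\sqrt{ks}-\sqrt{(1-s)/k}\Big)_+^2+\Big(\sqrt{kt}-\sqrt{(1-t)/k}\Big)_+^2\ge k .
\]
\end{corollary}

For $k=1$, in the coordinates $\bar s=2s-1$ and $\bar t=2t-1$, the boundary is an
arc of $(\bar s^2-\bar t^2)^2+2(\bar s^2+\bar t^2)=3$. This is the curve of
\cite{Rom06}.

Uniform permutations avoiding an increasing pattern of \emph{fixed} length
converge to the antidiagonal \cite{MP16,HS25}. The next result treats patterns
whose length is of the critical order $\sqrt n$.

\begin{corollary}\label{cor:avoid}
Let $a\in(0,\infty)$ and $b\in(0,\infty]$ with $ab>1$. Let $\sigma_n$ be uniform
among the permutations of size $n$ with no increasing subsequence longer than
$a\sqrt n$ and no decreasing subsequence longer than $b\sqrt n$. Then $\sigma_n$
converges in probability to a deterministic permuton, namely $\pi_\omega$ for the
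limit shape $\omega$ of the Plancherel measure under these constraints.
\end{corollary}

\subsection{Methods}
The proof of Theorem~\ref{thm:limit} relies on two auxiliary facts. The first
expresses the number of points of a permutation in a quadrant as a maximum over
families of routes in its two tableaux. We derive it from a max-plus
representation of the relations between Fomin's Schur operators \cite{Fom95}.
Related formulas are the last passage description of inverse RSK in \cite{DNV22}
and Speyer's solution of the octahedron recurrence \cite{Spe07}. The second is
the bulk local limit of \cite{BBFM23}. It is stated there for dilations of a
fixed diagram, so we include the adaptation of their saddle point argument to
(H).

The main step is to homogenize the optimization problem in this slowly varying
environment. We use a superadditive cell problem, as in stochastic homogenization
\cite{DM86}, and we encode families of routes by monotone functions, as in
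\cite{Sjo23}. The closest precedent for the overall strategy is the work of
Narayanan--Sheffield--Tao \cite{NST23} and Narayanan \cite{Nar25} on GUE hives.
There, a maximum formula is evaluated on two independent minor processes, and
\cite{Nar25} also uses quantitative differentiation.

Theorem~\ref{thm:frozen} does not use the function $\Psi$. We insert a decreasing
Poisson sequence into the tableau, which keeps it uniform given its shape, and we
recover the lengths of routes by a Legendre transform. Using solvable boundary
data in this way is classical for Hammersley's process \cite{AD95}. The insertion
of a single entry into a Poissonized tableau is studied in \cite{MS23}.

\subsection{Future work}
\begin{enumerate}
\item We have no closed formula for $\Psi$, and hence none for $\pi_\omega$
outside its frozen corners. We also do not address the exact, finite-$n$ form of
Erickson's question.
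\item We do not claim that the frozen corners exhaust the complement of the
support of $\pi_\omega$. It would be interesting to describe the whole support,
and to know whether $\pi_\omega$ always has a density.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the determinantal input, and
Section~\ref{sec:quadrant} proves the quadrant formula. Section~\ref{sec:local}
describes the local structure of $\Pi_N$. Theorems~\ref{thm:limit}
and~\ref{thm:frozen} are proved in Sections~\ref{sec:homog}
and~\ref{sec:frozen}, and the corollaries in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Gorin--Rahman kernel and the bead process}
Set
\[
\varphi_\la(z)=\prod_{i\ge1}\frac{z-\la_i+i}{z+i},\qquad
E_\la(z)=\frac{\Gamma(z+1)}{\varphi_\la(z)} .
\]
The function $E_\la$ has no zeros, and it has simple poles at the integers
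$\la_i-i$. By \cite[Theorem 1.5]{GR19}, in the form given in
\cite[Section 2.1]{BBFM23}, the set $\{(j-i,T(i,j))\}$ is a determinantal process
on $\Z\times[0,1]$ with kernel
\begin{multline}\label{eq:GR}
K_\la\big((x_1,t_1),(x_2,t_2)\big)\\
=-\frac1{(2\I\pi)^2}\oint\!\oint
\frac{E_\la(z)}{E_\la(w)}\,\frac{\Gamma(w-x_1+1)}{\Gamma(z-x_2+1)}\,
\frac{(1-t_2)^{z-x_2}(1-t_1)^{-w+x_1-1}}{z-w}\,dw\,dz .
\end{multline}
Each contour is counterclockwise and encloses all the poles in its own variable,
the pole $z=w$ being set aside. The $w$-contour is inside the $z$-contour if
$t_1\ge t_2$, and outside it otherwise.

For $\Im V>0$, the \emph{bead process of parameter $V$} is the determinantal
process on $\Z\times\R$ with kernel
\begin{equation}\label{eq:bead}
K^V\big((k_1,\tau_1),(k_2,\tau_2)\big)=\frac1{2\I\pi}\int_{\overline V}^{V}
e^{(\tau_1-\tau_2)W}\,W^{k_2-k_1}\,dW ,
\end{equation}
where the path passes to the left of $0$ if $\tau_1\ge\tau_2$, and to the right
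otherwise. By \cite[Section 4.3]{BBFM23}, this is the process of Boutillier
\cite{Bou09} with intensity parameter $\Im V$ and skewness $\Re V/|V|$. We use
the following facts from \cite{Bou09}. The process is stationary and ergodic
under $\Z\times\R$. Each thread $\{k\}\times\R$ carries a sine process of density
$\Im V/\pi$. The points, or \emph{beads}, on adjacent threads interlace. For
$q\in L$, we write $\sM^q$ for the bead process of parameter $V(q)$.

\subsection{The critical equation}

\begin{lemma}\label{lem:critical}
The set $L$ is open. On $L$, the solution $U$ is unique, is continuous in
$(x,t)$, and satisfies $(1-t)F'(x+U)\ne1$. For each $t$, the function
$\alpha(\cdot,t)/\pi$ is a continuous probability density, and
$\alpha\le(t(1-t))^{-1/2}$.
\end{lemma}

\begin{proof}
With $\zeta=x+U$ and $r=(1-t)/t$, equation \eqref{eq:critical} becomes
\[
\frac xt=\zeta+r\int\frac{\rho(du)}{\zeta-u}.
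\]
Biane \cite{Bia97} proved that this equation has at most one solution in the
upper half-plane. He also proved that the free convolution of $\rho$ with the
semicircle law of variance $r$ has a continuous density, whose value at $x/t$ is
$\Im\zeta/(\pi r)$ if the solution exists and $0$ otherwise. Thus
$\alpha(\cdot,t)/\pi$ is the density of the dilation by $t$ of this convolution.

Taking imaginary parts gives $r\int|\zeta-u|^{-2}\rho(du)=1$. Hence
$\Im\zeta\le\sqrt r$, which is the bound on $\alpha$. Since $(\zeta-u)^2$ is never
a positive real number, we also get $r\int(\zeta-u)^{-2}\rho(du)\neq1$, that is,
$(1-t)F'(\zeta)\ne1$. The implicit function theorem gives the rest.
\end{proof}

\section{Reading quadrant counts from the two tableaux}\label{sec:quadrant}

Let $\sigma$ be a permutation of shape $\la$. Take $s_1<\dots<s_n$ and
$t_1<\dots<t_n$ in $(0,1)$. Replace each entry $k$ by $s_k$ in the recording
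tableau of $\sigma$, and by $t_k$ in its insertion tableau. Call the results $Q$
and $P$, and put
\[
\cN(s,t)=\#\{k:s_k>s,\ t_{\sigma(k)}>t\}.
\]
From Section~\ref{sec:local} on, $\sigma=\sigma_n$ and the two sequences are
independent sorted uniform samples. Then $P$ and $Q$ are independent uniform
Poissonized tableaux. By the Glivenko--Cantelli theorem, the permuton convergence
of $\sigma_n$ reduces to the convergence of $\cN(s,t)/n$ for every $(s,t)$.

A \emph{labelling} of a set of points is a map to $\Z$ whose fibres are routes.
Given labelled sets $X$ of boxes of $Q$ and $Y$ of boxes of $P$, let $\dep(j)$ be
the largest row index of a box of $X$ or $Y$ with label $j$, or $0$ if there is
none.

\begin{proposition}\label{prop:quadrant}
We have
\begin{equation}\label{eq:quadrant}
\cN(s,t)=\max\Big\{\#X+\#Y-\sum_{j\in\Z}\dep(j)\Big\},
\end{equation}
where $X$ runs over labelled sets of boxes with $Q>s$, and $Y$ over labelled sets
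of boxes with $P>t$.
\end{proposition}

A walk in Young's lattice spells a word in the letters $u_i$ (add a box to row
$i$) and $d_i$ (remove a box from row $i$). Given any word $w$ in these letters,
the \emph{score} of a walk is the length of a longest common subsequence of its
word and $w$, minus half its number of steps. Let $\cK_w(\nu,\nu')$ be the best
score of a walk from $\nu$ to $\nu'$. Cutting and concatenating walks gives
\begin{equation}\label{eq:product}
\cK_{ww'}(\nu,\nu'')=\max_{\nu'}\big(\cK_w(\nu,\nu')+\cK_{w'}(\nu',\nu'')\big).
\end{equation}

\begin{lemma}\label{lem:relations}
Write $\cK$ for the kernel of the empty word. Then
\[
\cK_{u_jd_i}=\cK_{d_iu_j}\quad(i\neq j),\qquad
\cK_{u_{i+1}d_{i+1}}=\cK_{d_iu_i},\qquad \cK_{u_1d_1}=\cK+1 .
\]
\end{lemma}

\begin{proof}
Fix $\nu$ and $\nu'$. A walk between them makes $|\nu_k-\nu'_k|+2e_k$ steps in row
$k$, for some integer $e_k\ge0$. Thus $\cK_w-\cK$ is the maximum of the length of
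a common subsequence minus $\sum_ke_k$. Call $u_k$ \emph{forced} if
$\nu'_k>\nu_k$, and $d_k$ forced if $\nu'_k<\nu_k$. A letter of row $k$ that is
not forced can occur only if $e_k\ge1$. Forced additions and removals can be made
in either order, by passing through $\nu\cup\nu'$ or $\nu\cap\nu'$. So if $w$
consists of $d_i$ and $u_j$ with $i\ne j$, in either order, then $\cK_w-\cK$ is
the number of its forced letters. This is the first relation.

Now let $w$ be $u_kd_k$ or $d_ku_k$. Then $\cK_w-\cK\in\{0,1\}$, and the value is
$1$ if $\nu_k\ne\nu'_k$. If $\nu_k=\nu'_k$, the value is $1$ exactly when some
walk spells $w$ in row $k$ and is monotone in every other row. For $u_kd_k$, this
means that $k=1$ or $\max(\nu_{k-1},\nu'_{k-1})>\nu_k$. For $d_ku_k$, it means
that $\min(\nu_{k+1},\nu'_{k+1})<\nu_k$. Hence the value is always $1$ for
$u_1d_1$. For both $d_iu_i$ and $u_{i+1}d_{i+1}$, it is $0$ exactly when
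$\nu_i=\nu'_i=\nu_{i+1}=\nu'_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadrant}]
Let $w$ be the following word. It first lists a letter $u_i$ for each box with
$Q>s$, in increasing order of entries, where $i$ is the row of the box. It then
lists a letter $d_i$ for each box with $P>t$, in decreasing order of entries. We
show that both sides of \eqref{eq:quadrant} equal
$\cK_w(\varnothing,\varnothing)$.

\smallskip\noindent\emph{Step 1: the left-hand side.}
Write at each point $(k,l)\in\{0,\dots,n\}^2$ the shape of the part of $\sigma$
with positions at most $k$ and values at most $l$. Let $k_0$ and $l_0$ count the
$s_k\le s$ and the $t_l\le t$. Every lattice path with east and south steps from
$(k_0,n)$ to $(n,l_0)$ spells a word, and the path through $(n,n)$ spells $w$.
Consider replacing a south step followed by an east step with an east step
followed by a south step. By Fomin's local rules (see \cite{BF01}), the word
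changes as follows. If the unit square between the two paths contains a point of
$\sigma$, a factor $u_1d_1$ is inserted. Otherwise, a factor $d_iu_i$ becomes
$u_{i+1}d_{i+1}$, or a factor $d_iu_j$ with $i\ne j$ becomes $u_jd_i$, or nothing
changes.

By \eqref{eq:product} and Lemma~\ref{lem:relations}, we obtain
$\cK_w=\cK_{w_0}+\cN(s,t)$, where $w_0$ is spelled by the path through
$(k_0,l_0)$. In $w_0$, all removals precede all additions. A walk from
$\varnothing$ to $\varnothing$ that contains $a$ removals followed by $b$
additions has at least $2a+2b$ steps. So $\cK_{w_0}(\varnothing,\varnothing)=0$.

\smallskip\noindent\emph{Step 2: the right-hand side.}
Represent a diagram $\nu$ by tokens on $\Z_{\ge0}$, infinitely many of them at
$0$, so that $\nu_i$ tokens are at positions $\ge i$. The step $u_i$ moves a token
from $i-1$ to $i$, and $d_i$ moves one from $i$ to $i-1$.

Given labelled sets $X$ and $Y$, let token $j$ move monotonically from $0$ to
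$\dep(j)$ and then back to $0$. Since fibres are routes, the moves can be
scheduled so that they match the letters of $w$ coming from $X$ and $Y$. The score
is at least $\#X+\#Y-\sum_j\dep(j)$.

Conversely, take a closed walk at $\varnothing$, mark the steps of a common
subsequence with $w$, and realize the walk by token moves. Cut it at a time that
separates the marked additions from the marked removals. Suppose that token $j$ is
then at position $r$, and that it makes $r+2e$ steps before the cut and $r+2e'$
steps after it. Keep only those of its marks that lie on its first arrivals at
$1,\dots,r$ or on its last departures from $r,\dots,1$. At most $e+e'$ marks are
lost. The others give one route in $Q$ and one in $P$, both within the first $r$
rows, and we label them $j$. The token contributes its number of marks minus
$r+e+e'$ to the score. This is at most the contribution of the label $j$ to
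\eqref{eq:quadrant}.
\end{proof}

An \emph{antichain} is a set of pairwise incomparable points. The boxes of an
antichain lie in distinct columns, so there are at most $\la_1$ of them. For a set
$X$ of boxes and $(i,\tau)\in\R^2$, let $v_X(i,\tau)$ be the largest size of an
antichain in $X\cap([i,\infty)\times(-\infty,\tau])$. This function is
\emph{monotone}, by which we always mean non-increasing in the first variable and
non-decreasing in the second.

\begin{corollary}\label{cor:canonical}
The restriction of $v_X$ to $X$ is a labelling. The maximum in
\eqref{eq:quadrant} is attained with labellings of this form, hence with at most
$\la_1$ labels, and
\begin{equation}\label{eq:canonical}
\cN(s,t)=\max_{X,Y}\Big\{\#X+\#Y-\sum_{i\ge1}\max\big(v_X(i,N),v_Y(i,N)\big)\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $z,z'\in X$ be incomparable, with $z'$ of larger height. Any antichain counted
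by $v_X(z)$ can be extended by $z'$, so $v_X(z')>v_X(z)$. Thus $v_X$ is a
labelling. For arbitrary labellings, at least $\max(v_X(i,N),v_Y(i,N))$ labels
have depth $\ge i$. For the labellings $v_X$ and $v_Y$, there is equality.
\end{proof}

\section{The local structure of the tableau}\label{sec:local}

\subsection{Asymptotics of the kernel}
The proof of the next statement follows \cite[Section 4]{BBFM23}. Their explicit
study of the action is replaced by the minimum principle.

\begin{proposition}\label{prop:local}
Let $q=(x,t)\in L$. On every bounded window, the process
$\sM_N-(\lfloor Nx\rfloor,Nt)$ converges to $\sM^q$ in total variation.
\end{proposition}

\begin{proof}
It suffices to show that the kernel converges locally uniformly to
\eqref{eq:bead}, up to conjugation. Indeed, Hadamard's inequality then gives the
convergence of the Janossy densities, and Scheff\'e's lemma applies.

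\smallskip\noindent\emph{Step 1: the action.}
Let $x_N=\lfloor Nx\rfloor$. In \eqref{eq:GR}, put
$(x_a,t_a)=(x_N+k_a,t+\tau_a/N)$, $z=x_N+NZ$ and $w=x_N+NW$. The function
$E_\la(x_N+NZ)/\Gamma(NZ+1)$ is rational, with simple zeros and poles. Its poles
are the non-negative numbers of the form $(\la_i-i-x_N)/N$. Its zeros are the
negative elements of $N^{-1}\Z$ that are not of this form. Set
\[
f_N(Z)=\frac1N\sum_{u\text{ zero}}\log(Z-u)-\frac1N\sum_{u\text{ pole}}\log(Z-u)
+Z\log(1-t).
\]
After conjugation by $N^{k_1-k_2}$, the kernel of the recentred process is
\begin{equation}\label{eq:double}
-\frac1{(2\I\pi)^2}\oint\!\oint e^{N(f_N(Z)-f_N(W))}\,\frac{H_N(Z,W)}{Z-W}\,dW\,dZ .
\end{equation}
Here $H_N$ is holomorphic when $Z$ and $W$ are outside an $O(1/N)$-neighbourhood
of $0$, and
\[
H_N(Z,W)\to(1-t)^{k_1-k_2-1}Z^{k_2}W^{-k_1}e^{(\tau_1W-\tau_2Z)/(1-t)}
\]
locally uniformly for $Z,W\neq0$. By (H), $f_N$ converges locally uniformly in the
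upper half-plane to
\[
f(Z)=\int\big(\mathbf 1_{u<0}-\theta(x+u)\big)\log(Z-u)\,du+Z\log(1-t).
\]
By \eqref{eq:F}, $f'(Z)=\log\big((1-t)F(x+Z)/Z\big)$. So $f'(U)=0$, and
$f''(U)\ne0$ by Lemma~\ref{lem:critical}. The function $\Re f$ extends
continuously to $\mathbb C$ and is invariant under conjugation. It is
superharmonic off $(-\infty,0]$ and subharmonic off $[0,\infty)$.

\smallskip\noindent\emph{Step 2: the contours.}
Let $\Omega_-$ and $\Omega_+$ be the open sets where $\Re f<\Re f(U)$ and
$\Re f>\Re f(U)$. Take $R$ large, so that all zeros and poles lie in
$[-R/2,R/2]$. At infinity, $f(Z)=Z\log(1-t)+O(\log|Z|)$ and
$f'(Z)\to\log(1-t)<0$. Hence the upper half of the circle $|Z|=R$ consists of an
arc in $\Omega_-$ containing $R$, an arc in $\Omega_+$ containing $-R$, and one
point between them.

Four sectors meet at $U$, alternately in $\Omega_-$ and $\Omega_+$. By the minimum
principle, each component of $\Omega_-\cap\{|Z|<R\}$ meets $(-R,0)$ or reaches a
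point of the circle lying in $\Omega_-$. So each of the two sectors in $\Omega_-$
is joined, inside $\Omega_-$, to $(-R,0)$ or to $R$. Likewise, each of the other
two is joined, inside $\Omega_+$, to $(0,R)$ or to $-R$. By symmetry and openness,
we may take these four paths simple, inside the open upper half-disc except for
their endpoints, and leaving $U$ along the directions of steepest descent or
ascent.

Two paths of the same sign cannot meet again, since they would enclose one of the
other two. So the four endpoints alternate in sign along the boundary of the
half-disc. The possible targets occur in the order $\{-R\}$, $(-R,0)$, $(0,R)$,
$\{R\}$, with signs $+,-,+,-$. Therefore each target is reached exactly once.
Adding mirror images, we get a contour $\gamma_Z$ through $R$ and a negative
point, and a contour $\gamma_W$ through $-R$ and a positive point. They cross
transversally at $U$ and $\overline U$. Elsewhere, they lie in $\Omega_-$ and
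$\Omega_+$ respectively.

\smallskip\noindent\emph{Step 3: the limit.}
The function $f_N$ has a critical point $U_N\to U$. Perturb the contours so that
they cross at $U_N$ and $\overline{U_N}$, and let $d$ denote the distance to these
two points. For some $c>0$ and all large $N$,
\[
\Re f_N\le\Re f_N(U_N)-cd^2\ \text{ on }\gamma_Z,\qquad
\Re f_N\ge\Re f_N(U_N)+cd^2\ \text{ on }\gamma_W .
\]
Near the crossings, this is Taylor's formula. Elsewhere, it follows from uniform
convergence, except near the points where $\gamma_Z$ crosses $(-R,0)$ and
$\gamma_W$ crosses $(0,R)$. There we only need an upper bound on the singular
terms $\log|Z-u|$ or $\log|W-u|$. We get it by replacing $\log|\cdot|$ with the
continuous function $\max(\log|\cdot|,-M)$, for large $M$.

Moving the contours in \eqref{eq:double} to $\gamma_Z$ and $\gamma_W$ crosses only
the pole $Z=W$. The new double integral is $O(N^{-1/2})$. The residue term is
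$\frac1{2\I\pi}\int_{\overline{U_N}}^{U_N}H_N(W,W)\,dW$, along a path to the left
of $0$ if $\tau_1\ge\tau_2$ and to the right otherwise. It converges to
\eqref{eq:bead}.
\end{proof}

\subsection{From threads to rows}
We call a measurable function $g$ of point configurations \emph{local} if it
depends only on the points in some bounded window, and if $|g|$ is bounded by an
affine function of the number of these points.

\begin{proposition}\label{prop:rows}
There is a measurable family $(\Pi^p)_{p\in\R^2}$ of stationary ergodic point
processes on $\R^2$, determined by $\omega$, whose intensities $\iota(p)$ satisfy
$\int\iota=1$, with the following property. For every local $g$ and every bounded
Borel set $E\subset\R^2$,
\begin{equation}\label{eq:LE}
\int_Eg(\Pi_N-Np)\,dp\longrightarrow\int_E\E\,g(\Pi^p)\,dp
\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: averages along threads.}
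Let $g$ be bounded and local, and let $\phi\in C_c(L)$. We claim that
\begin{equation}\label{eq:threads}
\int\phi(x,t)\,g\big(\sM_N-(\lfloor Nx\rfloor,Nt)\big)\,dx\,dt
\longrightarrow\int\phi(q)\,\E\,g(\sM^q)\,dq\qquad\text{in }L^1 .
\end{equation}
Replacing $g$ by its average $g_M$ over the translations in an $M\times M$ box of
$\Z\times\R$ changes the left-hand side by $o(1)$. By
Proposition~\ref{prop:local}, the upper limit of the $L^1$ distance is then at
most $\int|\phi(q)|\,\E|g_M(\sM^q)-\E g(\sM^q)|\,dq$. This tends to $0$ as
$M\to\infty$, by ergodicity.

\smallskip\noindent\emph{Step 2: the row coordinate.}
Apply \eqref{eq:threads} to truncated bead counts. It shows that the rescaled
empirical measure of $\sM_N$ asymptotically dominates $\pi^{-1}\alpha\,dx\,dt$.
Both are probability measures, by Lemma~\ref{lem:critical}, so the first converges
in probability to the second.

Let $\la(t)$ be the diagram of the entries $\le t$. We say that row $i$
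\emph{occupies} the site $\la_i(t)-i$ at time $t$. Let $Ny_N(x,t)$ be the number
of occupied sites $\ge\lfloor Nx\rfloor$. It equals $\max(-\lfloor Nx\rfloor,0)$
plus the number of beads of height $\le Nt$ on the thread $\lfloor Nx\rfloor$. The
function $y_N$ is non-decreasing in $t$. It is non-increasing in $x$, and
$1$-Lipschitz in $x$ up to an error $1/N$. Hence it converges uniformly, in
probability, to the continuous function \eqref{eq:yxt}.

\smallskip\noindent\emph{Step 3: the rows of the bead process.}
In $\sM^q$, link each bead to the first higher bead on the next thread to the
right. By interlacing, this splits the beads into \emph{rows}, indexed by $\Z$ in
the order of their heights on any thread. Seen from a typical bead, the height
increments along its row form a positive stationary sequence. So the heights along
each row run from $-\infty$ to $+\infty$.

A row occupies the site $k$ between its beads on the threads $k$ and $k+1$. Let
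$O$ be the event that the site $0$ is occupied at height $0$. Its probability
$\vartheta(q)$ is positive and continuous in $q$. On $O$, give the index $0$ to
the occupying row. The \emph{row picture} is the set of points $(i+u,\tau)$ such
that row $i$ has a bead at height $\tau$, where $u$ is an independent uniform
variable in $[0,1)$.

The event $O$, and any bounded part of the row picture, are almost surely
determined by a finite window of $\sM^q$. Applied in a window of $\sM_N$, the same
linking rule gives the true rows of $T$. By Proposition~\ref{prop:local}, the
convergence \eqref{eq:threads} therefore extends to $\mathbf 1_O$ times a bounded
local function of the row picture, averaged over $u$.

Taking $\mathbf 1_O$ itself and using Step 2, we find $-\partial_xy=\vartheta$ on
$L$. So $\Phi(x,t):=(y(x,t),t)$ is a homeomorphism from $L$ onto an open set
$D\subset[0,A]\times[0,1]$. It sends $\vartheta\,dx\,dt$ to Lebesgue measure, and
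$\Phi^{-1}(D)=L$ because $y$ is non-increasing in $x$. For $p=\Phi(q)\in D$, let
$\Pi^p$ be the row picture of $\sM^q$ conditioned on $O$. For $p\notin D$, let
$\Pi^p=\varnothing$.

\smallskip\noindent\emph{Step 4: conclusion.}
A sum over rows is a sum over occupied sites, and the row occupying
$\lfloor Nx\rfloor$ at time $t$ has index $Ny_N(x,t)$. Steps 2 and 3 thus give
\[
\int\phi(p)\,g(\Pi_N-Np)\,dp\longrightarrow\int\phi(p)\,\E\,g(\Pi^p)\,dp
\]
for bounded local $g$ and $\phi\in C_c(D)$. By approximation, this holds for all
bounded measurable $\phi$ on $D$.

The left-hand side is asymptotically unchanged when $g$ is translated. So $\Pi^p$
is stationary for almost every $p$; we redefine it to be empty for the other $p$.
A translation invariant event for the row picture is a translation invariant event
for $\sM^q$, so $\Pi^p$ is ergodic. Let each bead of height in $(0,1]$ send a unit
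mass to the site that its row occupies at height $0$. The mass transport principle
gives $\vartheta(q)\iota(p)=\alpha(q)/\pi$, and hence $\int\iota=1$.

Finally, let $\#_W$ be the number of points in a bounded window $W$. We have
\[
\int_{\R^2}\#_W(\Pi_N-Np)\,dp=|W|=\int_D\E\,\#_W(\Pi^p)\,dp .
\]
Compare this with the limit already obtained for $\min(\#_W,M)$ on $D$. It follows
that $\int_D(\#_W-M)_++\int_{D^c}\#_W$, evaluated at $\Pi_N-Np$, tends to $0$ in
probability as $N\to\infty$ and then $M\to\infty$. This gives \eqref{eq:LE} for
all local $g$ and all $E$.
\end{proof}

\section{Homogenization and the limiting permuton}\label{sec:homog}

\subsection{The cell problem}
In this section, squares have sides parallel to the axes, and $d$ is the distance
in the sup norm. Put $\be=(-1,1)$, and $\kappa(\xi)=\min(-\xi_1,\xi_2)$ for
$\xi\in\cC$. The basic observation is that
\begin{equation}\label{eq:separation}
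|\xi\cdot z-\xi\cdot z'|\ge\kappa(\xi)\,d(z,z')
\qquad\text{whenever $z$ and $z'$ are incomparable.}
\end{equation}

\begin{definition}\label{def:cell}
Let $\Pi$ be a point configuration, $S$ a square and $\xi\in\cC$. For $c\in\R$,
consider the largest size of a subset of $\Pi\cap S$ that has a labelling $\ell$
with
\[
|\ell(z)-\xi\cdot z-c|<\kappa(\xi)\,d(z,\partial S)\qquad\text{for all its points }z .
\]
Let $\Lambda_\xi(\Pi;S)$ be the minimum of this size over $c$. If $\Pi$ is a
stationary ergodic point process of finite intensity, we set
\[
\Psi_\Pi(\xi)=\sup_{M>0}M^{-2}\,\E\,\Lambda_\xi(\Pi;[0,M]^2).
\]
Finally, $\Psi(p,\xi):=\Psi_{\Pi^p}(\xi)$, so that $0\le\Psi(p,\xi)\le\iota(p)$.
\end{definition}

The minimum over $c$ ensures that $\Lambda_\xi(\Pi-z;S)=\Lambda_\xi(\Pi;S+z)$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item Labellings as in Definition~\ref{def:cell}, with the same $\xi$ and $c$, on
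squares with disjoint interiors, together form a labelling.
\item If $X\subset\Pi\cap S$ has a labelling within $\delta$ of an affine function
of gradient $\xi$, then
\[
\#X\le\Lambda_\xi(\Pi;S)+\#\{z\in\Pi\cap S:d(z,\partial S)\le(\delta+1)/\kappa(\xi)\}.
\]
\item If $\Pi$ is stationary and ergodic with finite intensity, then
$M^{-2}\Lambda_\xi(\Pi;[0,M]^2)\to\Psi_\Pi(\xi)$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For points of distinct squares, $d(z,z')\ge d(z,\partial S)+d(z',\partial S')$. If
they are incomparable, their labels differ by \eqref{eq:separation}. This proves
(1). For (2), given any $c$, shift the labels by a suitable integer and delete the
points near $\partial S$.

For (3), apply (1) to the squares of a grid of mesh $M$ that lie in $[0,M']^2$, and
average over the position of the grid. We get
\[
\Lambda_\xi(\Pi;[0,M']^2)\ge M^{-2}\int_{[0,M'-M]^2}\Lambda_\xi(\Pi;z+[0,M]^2)\,dz .
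\]
Since $M$ is arbitrary, the mean ergodic theorem shows that the negative part of
$M'^{-2}\Lambda_\xi(\Pi;[0,M']^2)-\Psi_\Pi(\xi)$ tends to $0$ in $L^1$. This
variable has non-positive mean, so its positive part tends to $0$ as well.
\end{proof}

\subsection{Constructing families of routes}

\begin{proposition}\label{prop:lower}
Let $v$ be admissible on a rectangle $B$, and let $\delta>0$. W.h.p., there are a
set $X\subset\Pi_N$ in the interior of $NB$ and a labelling $\ell$ of $X$ such that
\[
|\ell(z)-Nv(z/N)|\le\delta N\ \text{ on }X,\qquad
\#X\ge N^2\Big(\int_B\Psi(p,\nabla v)\,dp-\delta\Big).
\]
\end{proposition}

\begin{proof}
Let $\xi_k$ be the gradient of $v$ on its $k$-th piece. By
Lemma~\ref{lem:cell}(3) and dominated convergence, we can choose compact sets $E_k$
in the interiors of the pieces, and then $M$, so that
\[
\sum_k\int_{E_k}M^{-2}\,\E\,\Lambda_{\xi_k}(\Pi^p;[0,M]^2)\,dp
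>\int_B\Psi(p,\nabla v)\,dp-\delta .
\]
By \eqref{eq:LE}, w.h.p.\ the same inequality holds with
$\Lambda_{\xi_k}(\Pi_N;Np+[0,M]^2)$ in place of the expectation. Multiplied by
$N^2$, the $k$-th term is then an average, over the grids of mesh $M$, of the sum
of $\Lambda_{\xi_k}(\Pi_N;S)$ over the grid squares $S$ with lower left corner in
$NE_k$. For each $k$, choose a grid for which this sum is at least the average.

Label these squares as in Definition~\ref{def:cell}, with the constant $c$ for
which $\xi_k\cdot z+c=Nv(z/N)$ on the piece. All labels are within $O(M)$ of
$Nv(z/N)$. Squares of the same piece are compatible by Lemma~\ref{lem:cell}(1).
Labelled points of different pieces are at distance of order $N$. If they are
incomparable, then $Nv(\cdot/N)$ varies by an amount of order $N$ between them, by
\eqref{eq:separation} applied along the segment. So their labels differ.
\end{proof}

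\begin{corollary}\label{cor:concave}
The function $\Psi_\Pi$ is concave on $\cC$, and
$\Psi_\Pi(\xi+\xi')\ge\Psi_\Pi(\xi)$ for $\xi,\xi'\in\cC$.
\end{corollary}

\begin{proof}
The previous proof uses $\Pi_N$ only through \eqref{eq:LE}. By the ergodic theorem,
it applies to the constant family $\Pi_N=\Pi^p=\Pi$. Let
$\bar\xi=\beta\xi+(1-\beta)\xi'$ with $\beta\in(0,1)$. On $[0,1]^2$, take an
admissible $v$ whose gradient alternates between $\xi$ and $\xi'$ on thin strips
orthogonal to $\xi-\xi'$, in proportions $\beta$ and $1-\beta$. If the strips are
thin enough, $v$ is within $\delta$ of $p\mapsto\bar\xi\cdot p$.
Proposition~\ref{prop:lower} and Lemma~\ref{lem:cell}(2),(3) give
\[
\Psi_\Pi(\bar\xi)\ge\beta\Psi_\Pi(\xi)+(1-\beta)\Psi_\Pi(\xi')-O(\delta).
\]
For the last claim, $r\mapsto\Psi_\Pi(\xi+r\xi')$ is concave and non-negative on
$[0,\infty)$, hence non-decreasing.
\end{proof}

\subsection{Bounding arbitrary families of routes}
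We control $\Pi_N$ only in windows of bounded size. We therefore need to know that
monotone functions are nearly affine on most squares, within a bounded range of
scales.

\begin{lemma}\label{lem:affine}
For all $\kappa,\eps,C>0$, there are an integer $k$ and a finite set
$\Xi\subset\{\xi\in\cC:\kappa(\xi)\ge\kappa\}$ with the following property. Let $v$
be a function on $[0,1]^2$ with oscillation at most $C$, such that
$v(z)-\kappa\,\be\cdot z$ is monotone. Then there are dyadic squares $S$ with
disjoint interiors, sides $m_S\ge2^{-k}$ and total area at least $1-\eps$, on each
of which $v$ is within $\eps m_S$ of an affine function with gradient
$\xi_S\in\Xi$.
\end{lemma}

\begin{proof}
We may assume that $0\le v\le C$. By Helly's theorem, these functions form a
compact subset of $L^1$. Fix one of them. It is differentiable almost everywhere
\cite{CC87}, with $\kappa(\nabla v)\ge\kappa$. So in a sufficiently fine
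generation, there are dyadic squares of total area at least $1-\eps$ with the
following property: the concentric square of side $2m_S$ lies in $[0,1]^2$, and on
it $v$ is within $\eps m_S/2$ of such an affine function.

The value of a monotone function at $z$ lies between its averages over two small
squares with a corner at $z$, placed in the directions $-\be$ and $\be$. Hence the
same squares and affine functions work, with error $\eps m_S$, for all functions of
the class in an $L^1$-neighbourhood of $v$. Finitely many of these neighbourhoods
cover the class.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $s\in[0,1)$ and $\delta>0$. W.h.p., for every $X\subset\Pi_N\cap NB_s$ there is
$\tilde v\in\cV$ such that
\[
\#X\le N^2\Big(\int_{B_s}\Psi(p,\nabla\tilde v)\,dp+\delta\Big),\qquad
\tilde v(y,1)\le\frac{v_X(N(y-\delta),N)}N+\delta\quad(0\le y\le A).
\]
\end{proposition}

\begin{proof}
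We fix $\kappa\in(0,1)$ small in terms of $\delta$, then $\eps$ small in terms of
$\kappa$ and $\delta$. We take $k$ and $\Xi$ from Lemma~\ref{lem:affine} with
$C=1/\eps$, and we add $\kappa\be$ to $\Xi$. The mesh $M$ below is large in terms
of all these data, and independent of $N$. Implied constants depend only on $A$.

\smallskip\noindent\emph{Step 1: choice of a grid.}
For a square $S$, let $S^\partial$ be the set of its points within
$2\eps m_S/\kappa$ of $\partial S$. Define the \emph{error} of $S$ as
\[
\sum_{\xi\in\Xi}\Big|\Lambda_\xi(\Pi_N;S)-\int_S\Psi(z/N,\xi)\,dz\Big|
+\sum_{S'\in\{S,S^\partial\}}\Big|\#(\Pi_N\cap S')-\int_{S'}\iota(z/N)\,dz\Big| .
\]
The error of a grid of mesh $M$ is the sum of the errors of all dyadic subsquares,
of generation at most $k$, of the grid squares that meet $NB_s$. We claim that
w.h.p.\ some grid has error at most $\eps N^2$.

Average over the position of the grid, and replace the functions $\iota$ and
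$\Psi(\cdot,\xi)$, $\xi\in\Xi$, by step functions that are close to them in $L^1$.
This changes the averaged error by an arbitrarily small multiple of $N^2$,
uniformly in $M$. On each step, \eqref{eq:LE} applies. It shows that the averaged
error, divided by $N^2$, converges to the integral over $p$ of the corresponding
expected error per unit area for $\Pi^p$. This is small for large $M$, by
Lemma~\ref{lem:cell}(3), the ergodic theorem and dominated convergence. The claim
follows. We fix such a grid; the rest of the proof is deterministic and uniform in
$X$.

\smallskip\noindent\emph{Step 2: counting the points of $X$.}
Let $v(z)=v_X(z)+\kappa\,\be\cdot z$. By the proof of
Corollary~\ref{cor:canonical}, $\lfloor v\rfloor$ is a labelling of $X$. Along a
diagonal of grid squares in the direction $\be$, the oscillations of $v$ add up to
$O(N)$, and there are $O(N/M)$ relevant diagonals. So the grid squares with
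oscillation larger than $M/\eps$ have total area $O(\eps N^2)$.

In each of the other grid squares, apply Lemma~\ref{lem:affine} after rescaling by
$M$, and call the resulting dyadic squares \emph{good}. For a good square $S$,
Lemma~\ref{lem:cell}(2) gives
\[
\#(X\cap S)\le\Lambda_{\xi_S}(\Pi_N;S)+\#(\Pi_N\cap S^\partial).
\]
The part of the grid squares not covered by good squares is a union of squares of
generation $k$, of total area $O(\eps N^2)$. Let $\xi(p)=\xi_S$ if $Np$ lies in the
interior of a good square $S$, and $\xi(p)=\kappa\be$ for all other $p\in\R^2$. By
Step 1,
\begin{equation}\label{eq:count}
N^{-2}\#X\le\int_{B_s}\Psi(p,\xi(p))\,dp+\int_E\iota(p)\,dp+\eps+o(1),
\end{equation}
for a set $E$ of area $O(\eps/\kappa)$. Since $\iota$ is integrable, the last three
terms add up to at most $\delta/2$.

\smallskip\noindent\emph{Step 3: smoothing.}
Let $\chi$ be a smooth even probability density supported in $[-\eta,\eta]^2$, with
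$\eta<\delta/2$. Let $u$ be the convolution of $\chi$ with
\[
p\mapsto N^{-1}v(Np)+3\eps\,\be\cdot p+(\kappa+3\eps)A .
\]
The measure $\nabla v-\kappa\be\,dz$ takes its values in $\overline{\cC}$. On the
interior of a good square $S$, the total mass of $\nabla v$ lies in
$m_S^2(\xi_S-2\eps\be)+\overline{\cC}$. The oscillation of $\chi$ on a rescaled grid
square tends to $0$ as $N\to\infty$. Therefore, for large $N$,
\[
\nabla u-\xi*\chi\in\tfrac\eps2\,\be+\overline{\cC}
\qquad\text{on }[0,A]\times[0,1].
\]
Let $\tilde v$ be the piecewise affine interpolation of $u$ on a fine regular
triangulation. Then $\tilde v\in\cV$, we have $\nabla\tilde v-\xi*\chi\in\cC$, and
the stated bound on $\tilde v(y,1)$ holds. By Corollary~\ref{cor:concave} and
Jensen's inequality,
\begin{align*}
\int_{B_s}\Psi(p,\nabla\tilde v)\,dp
&\ge\int\chi(p')\int_{B_s}\Psi\big(p,\xi(p-p')\big)\,dp\,dp'\\
&\ge\int_{B_s}\Psi(p,\xi(p))\,dp
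-\sum_{\xi\in\Xi}\ \sup_{d(p',0)\le\eta}\|\psi_\xi(\cdot+p')-\psi_\xi\|_{L^1},
\end{align*}
where $\psi_\xi=\mathbf 1_{B_s}\Psi(\cdot,\xi)$. As $\Xi$ is finite, the last sum is
less than $\delta/2$ if $\eta$ is small. We conclude with \eqref{eq:count}.
\end{proof}

\subsection{Convergence to the permuton}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $J$ be the supremum in \eqref{eq:variational}. Fix $v,w\in\cV$, and apply
Proposition~\ref{prop:lower} to $Q$ with $v$ on $B_s$, and to $P$ with $w$ on
$B_t$. Every label of depth at least $i$ lies between $-\delta N$ and
$N\max(v(i/N,1),w(i/N,1))+\delta N$. Summing over $1\le i\le AN$, we get
\[
N^{-2}\sum_j\dep(j)\le\int_0^A\max\big(v(y,1),w(y,1)\big)\,dy+2A\delta+o(1).
\]
By Proposition~\ref{prop:quadrant}, $\cN(s,t)/n\ge J-o(1)$ in probability.

Conversely, take $X$ and $Y$ optimal in \eqref{eq:canonical}, and let $\tilde v$
and $\tilde w$ be given by Proposition~\ref{prop:upper}. Since $v_X,v_Y\le AN$,
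\[
\int_0^A\max\big(\tilde v(y,1),\tilde w(y,1)\big)\,dy
\le N^{-2}\sum_{i\ge1}\max\big(v_X(i,N),v_Y(i,N)\big)+2A\delta .
\]
Hence w.h.p.\ $\cN(s,t)/n\le J+2(A+1)\delta$.

So $\cN(s,t)/n\to J$ in probability for every $(s,t)$. The space of permutons is
compact, and a permuton is determined by the masses of the quadrants. The theorem
follows.
\end{proof}

\section{Longest routes and the frozen corners}\label{sec:frozen}

\subsection{Inserting a Poisson column}
A \emph{Poisson column} of rate $c$ is a Poisson process of intensity $\gamma=cN$
on $[0,1]$, listed in decreasing order. Row-insert it into an independent uniform
Poissonized tableau $T$ of shape $\la$. Row insertion of a decreasing word is a
bijection onto the tableaux whose shape $\mu$ is obtained by adding to $\la$ a
vertical strip, that is, at most one box in each row \cite[Section 1.1]{Ful97}. It
only permutes coordinates, so it preserves Lebesgue measure. The new tableau is
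therefore uniform given its shape, and
\begin{equation}\label{eq:pieri}
\PP(\mu)=e^{-\gamma}\gamma^{|\mu/\la|}\,\frac{\vol(\mu)}{\vol(\la)} .
\end{equation}
Here $\vol(\la)$ is the volume of the polytope of Poissonized tableaux, which is
the inverse of the product of the hook lengths. The identities used in the next
proof are in the spirit of the loop equations of \cite{GH24}.

\begin{lemma}\label{lem:strip}
Let $\la$ have $O(N)$ rows and columns, with $N^{-1}\omega_\la(N\,\cdot)\to\omega$;
its size need not be exactly $n$. Let $\mu$ have the law \eqref{eq:pieri}. If
$r/N\to y(x)$, then the number of boxes of $\mu/\la$ below row $r$, divided by $N$,
tends to $h_x(c)$ in probability. Moreover,
\[
h_x(c)\ge c-y(x),\qquad|h_x(c)-h_{x'}(c)|\le|x-x'| .
\]
\end{lemma}

\begin{proof}
Let $z$, $z'$ and $z-z'$ be large integers. By the hook formula, adding to $\la$ a
new first row of length $z$ multiplies its volume by $\varphi_\la(z)/z!$. Adding two
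new rows, of lengths $z-1$ and $z'$, multiplies it by
$(z-z')\varphi_\la(z)\varphi_\la(z')/(z!\,z'!)$. The probabilities \eqref{eq:pieri}
also sum to $1$ for these enlarged diagrams. This gives
\begin{gather*}
\E\Big[\varphi_\mu(z)+\frac\gamma{z+1}\,\varphi_\mu(z+1)\Big]=\varphi_\la(z),\\
\sum_{a,b\in\{0,1\}}\frac{z+a-z'-b}{z-z'}\,
\frac{\gamma^{a+b}}{(z+1)^a(z'+1)^b}\,
\E\big[\varphi_\mu(z+a)\varphi_\mu(z'+b)\big]=\varphi_\la(z)\varphi_\la(z').
\end{gather*}
The coefficients of the powers of $\gamma$ are rational functions, so both
identities extend to distinct non-real $z$ and $z'$. Take $z=N\zeta$ and
$z'=\bar z$, with $\Im\zeta>0$ fixed. Let $\mathcal I$ be the set of rows of the
strip $\mu/\la$, and put
\[
R_N=\frac{\varphi_\mu(z)}{\varphi_\la(z)}
=\prod_{i\in\mathcal I}\Big(1-\frac1{z-\la_i+i}\Big).
\]
Since $\#\mathcal I$ is Poisson with mean $cN$, the variable $R_N$ is bounded in
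$L^2$, and replacing $z$ by $z+1$ changes it by $O(1/N)$ in $L^2$. Next, if $F_\la$
denotes the function \eqref{eq:F} of the unscaled profile $\omega_\la$, telescoping
gives
\[
\frac{\gamma\,\varphi_\la(z+1)}{(z+1)\,\varphi_\la(z)}
=\frac\gamma{F_\la(z+1)}\longrightarrow\frac c{F(\zeta)} .
\]
The two identities now yield $\E R_N\to(1+c/F(\zeta))^{-1}$ and
$\E|R_N|^2\to|1+c/F(\zeta)|^{-2}$. So $R_N\to(1+c/F(\zeta))^{-1}$ in probability.

Consider the measure $N^{-1}\sum_{i\in\mathcal I}\delta_{(\la_i-i)/N}$. W.h.p.\ its
mass and its support are bounded, and its Cauchy transform $G_N$ satisfies
$R_N=\exp(-G_N(\zeta)+o(1))$. Hence it converges in probability to the measure with
Cauchy transform
\[
\log\Big(1+\frac cF\Big)=\int_0^c\frac{du}{F+u},
\]
which is $\int_0^cm_u\,du$. This limit has density at most $1$, because the integers
$\la_i-i$ are distinct. The conditions $i>r$ and $\la_i-i<Nx$ differ for only $o(N)$
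rows. This proves the convergence and the Lipschitz bound. The remaining inequality
holds because the strip has at most $r$ boxes in the first $r$ rows.
\end{proof}

In particular, $h_x^*$ is convex and non-decreasing, it takes values in $[0,y(x)]$
on $(-\infty,1]$, and $h_x^*(0)=0$. Also, $h_x^*(s)$ is $1$-Lipschitz in $x$.

\subsection{Long routes in the first rows}
Let $C_1,\dots,C_l$ be independent Poisson columns of rate $c$. Insert them
successively into $T$, and let $Z$ be the total number of boxes created below row
$r$. Let $\mathsf w$ be the word formed by the rows $r,r-1,\dots,1$ of $T$, followed
by $C_1,\dots,C_l$. The decreasing subsequences of its first part are exactly the
routes of $T$ in the first $r$ rows.

The effect of row insertion on the first $r$ rows does not depend on the rows below
them. So the insertion tableau of $\mathsf w$ also has $Z$ boxes below row $r$, and
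these lie in its first $l$ columns. By Greene's theorem \cite{Gre74},
\begin{equation}\label{eq:greene}
\text{the largest union of $l$ decreasing subsequences of $\mathsf w$ has size at
most }lr+Z,
\end{equation}
with equality if $\la_r\ge l$.

\begin{proposition}\label{prop:one}
Let $r/N\to y(x)$ and $c,\delta>0$. W.h.p., for all $s\in[0,1]$, every route $X$ in
the first $r$ rows of $T$ with entries $\ge s$ satisfies
\[
\#X/N+cs\le y(x)+h_x(c)+\delta .
\]
Consequently, for fixed $s$, w.h.p.\ all such routes have at most
$N(y(x)-h_x^*(s)+\delta)$ boxes.
\end{proposition}

\begin{proof}
Take $l=1$. The route $X$, followed by the points of $C_1$ in $[0,s)$, is a
decreasing subsequence of $\mathsf w$. There are $csN+o(N)$ such points, uniformly
in $s$. Now use \eqref{eq:greene} and Lemma~\ref{lem:strip}. For the last claim,
choose $c$ nearly optimal in \eqref{eq:h}.
\end{proof}

To produce positive mass for $\pi_\omega$, we need a number of order $N$ of disjoint
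routes that nearly attain this bound. Call $x$ \emph{regular} if $\omega(x)>-x$ and
no measure $m_u$ has an atom at $x$. For such $x$, the function $h_x$ is
continuously differentiable on $[0,\infty)$.

\begin{lemma}\label{lem:regular}
$\rho$-almost every $x$ is regular.
\end{lemma}

\begin{proof}
If $m_u$ has an atom at $x$, then $\Im F(x+\I\eps)/\eps$ stays bounded as
$\eps\to0$. By \eqref{eq:F}, this forces $\int(x-x')^{-2}\rho(dx')<\infty$. But for
$\rho$-almost every $x$, we have $\liminf_{\eps\to0}\rho([x-\eps,x+\eps])/\eps>0$,
and then the integral diverges.

If $\omega(x)=-x$, then $\theta=1$ on $(-\infty,x)$. So $F$ is analytic and negative
on this half-line. By \eqref{eq:F}, $\rho$ has no mass there and no atom at $x$.
\end{proof}

\begin{proposition}\label{prop:many}
Let $x$ be regular with $y(x)>0$, and let $r=\#\{i:\la_i-i\ge Nx\}$. For $s\in[0,1)$
and $\delta>0$, there is $\eps>0$ such that w.h.p.\ the first $r$ rows of $T$ contain
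at least $\eps N/3$ disjoint routes with entries $>s$, each having at least
$N(y(x)-h_x^*(s)-\delta)$ boxes.
\end{proposition}

\begin{proof}
Write $h=h_x$ and $y=y(x)$.

\smallskip\noindent\emph{Step 1: choice of the rate.}
There is $c>0$ such that
\begin{equation}\label{eq:rate}
h'(c)>s,\qquad ch'(c)-h(c)\le h^*(s)+\delta/2 .
\end{equation}
Indeed, choose $s'\in(s,1)$ with $h^*(s')\le h^*(s)+\delta/2$. Since $h(c)\ge c-y$,
the supremum defining $h^*(s')$ is attained. If it is attained at some $c>0$, then
$h'(c)=s'$ and \eqref{eq:rate} holds. Otherwise $h'(0)\ge s'$, and any small $c>0$
works.

Now choose $\eta\in(0,c)$, and then $\delta'>0$, so small that the numbers
\[
s_-=\frac{h(c)-h(c-\eta)-8\delta'}\eta,\qquad
s_+=\frac{h(c+\eta)-h(c)+8\delta'}\eta
\]
satisfy $s_->s$ and $cs_++7\delta'\le ch'(c)+\delta/2$.

\smallskip\noindent\emph{Step 2: inserting $l=\lfloor\eps N\rfloor$ columns.}
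We claim that, if $\eps$ is small enough, the following statements hold w.h.p.
\begin{itemize}
\item[(a)] For all $u\in[0,1]$, every decreasing subsequence of $C_1\cdots C_l$ with
values $\le u$ has length at most $N(cu+\delta')$.
\item[(b)] $Z\ge lN(h(c)-\delta')$.
\end{itemize}
For (a), it is enough to exclude the length $k=\lceil N(cu+\delta'/2)\rceil$ for
finitely many values of $u$. Prescribe how many terms come from each column.
Choosing them greedily from the smallest one, we see that such a subsequence exists
with probability $\PP(\mathrm{Poisson}(cNu)\ge k)$. This is at most $e^{-c_1N}$, with
$c_1>0$ independent of $\eps$. There are $\binom{k+l-1}{l-1}\le e^{c_1N/2}$
prescriptions when $\eps$ is small.

On the event (a), all the intermediate shapes have at most $(A+c+\delta')N$ rows.
Their rescaled profiles are within $3\eps$ of $\omega$, since each row grows by at
most $l$. Fix a small $\delta''>0$. Lemma~\ref{lem:strip} holds along every sequence
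of shapes converging to $\omega$. Hence, for small $\eps$ and large $n$, one insertion
into any such intermediate shape creates at least $N(h(c)-\delta'/2)$ boxes below row
$r$ with probability at least $1-\delta''$. The shapes form a Markov chain with
transitions \eqref{eq:pieri}. By comparison with a binomial variable, w.h.p.\ at most
$2\delta''l$ insertions fail to do so. This proves (b).

\smallskip\noindent\emph{Step 3: extracting the routes.}
We have $\la_r\ge N(x+y)+o(N)$, and $x+y>0$ by regularity. So $\la_r\ge l$ for small
$\eps$, and equality holds in \eqref{eq:greene}. Take $l$ disjoint decreasing
subsequences of $\mathsf w$ with total length $lr+Z$. The $j$-th one starts with a
route of $T$. Let $Ng_j$ be the size of this route and $u_j$ its smallest entry, with
$u_j=1$ if it is empty. By (a) and (b),
\[
\frac1l\sum_j(g_j+cu_j)\ge y+h(c)-3\delta' .
\]
By Proposition~\ref{prop:one}, w.h.p.\ we also have
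\[
g_j+c'u_j\le y+h(c')+\delta'\qquad\text{for all $j$ and all }c'\in\{c-\eta,c,c+\eta\}.
\]
Taking $c'=c$, we see that at least half of the indices satisfy
$g_j+cu_j\ge y+h(c)-7\delta'$. For these indices, the cases $c'=c\pm\eta$ give
$s_-\le u_j\le s_+$. Thus $u_j>s$ and, by \eqref{eq:rate},
\[
g_j\ge y+h(c)-cs_+-7\delta'\ge y-h^*(s)-\delta .\qedhere
\]
\end{proof}

\subsection{Identifying the frozen corners}
Let $\mathrm{lr}_T(r,s)$ be the size of a longest route in the first $r$ rows of $T$
with entries $>s$. A \emph{corner row} of a diagram is a row that is longer than the
next one.

\begin{lemma}\label{lem:corners}
Let $\tilde\la\subset\la$ be a diagram with corner rows $r_1,\dots,r_m$. Then
\[
\cN(s,t)\le2\,|\la/\tilde\la|
+\la_1\max_k\big(\mathrm{lr}_Q(r_k,s)+\mathrm{lr}_P(r_k,t)-r_k\big)_+ .
\]
\end{lemma}

\begin{proof}
Take an optimal pair in \eqref{eq:quadrant} with at most $\la_1$ labels, and delete
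its boxes outside $\tilde\la$. The loss is at most $2|\la/\tilde\la|$. Let $\tilde Q$
and $\tilde P$ be the restrictions of the tableaux to $\tilde\la$. A label of depth
$r$ now contributes at most
\[
G(r)=\mathrm{lr}_{\tilde Q}(r,s)+\mathrm{lr}_{\tilde P}(r,t)-r .
\]
The increments of $r\mapsto\mathrm{lr}_{\tilde Q}(r,s)$ are $0$ or $1$. If the
increment from $r-1$ to $r$ is $1$, then a longest route in the first $r$ rows ends
in row $r$. If moreover $\tilde\la_{r+1}=\tilde\la_r$, this route can be extended by
the box just below its end, so the next increment is also $1$. The same holds for
$\tilde P$. Hence $G$ is convex between consecutive elements of
$\{0,r_1,\dots,r_m\}$, and its maximum is attained at one of them. Since $G(0)=0$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Put $\Delta(x)=y(x)-h_x^*(s)-h_x^*(t)$, which is a continuous function of $x$.

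Suppose first that $\Delta>0$ somewhere on $\supp\rho$. By Lemma~\ref{lem:regular},
$\Delta(x)>0$ for some regular $x$, and then $y(x)>0$. Apply
Proposition~\ref{prop:many} to $(Q,s)$ and to $(P,t)$ with $\delta=\Delta(x)/4$. Pair
the routes, and give each pair its own label. Each label contributes at least
$N\Delta(x)/2-o(N)$ to \eqref{eq:quadrant}, and the number of labels is at least a
constant times $N$. So $\pi_\omega((s,1]\times(t,1])>0$.

Suppose now that $\Delta\le0$ on $\supp\rho$. On each component of
$\R\setminus\supp\rho$, the function $F$ is real and increasing. Since
$\arg F=\pi\theta$, the slope of $\omega$ on this component is first $-1$ and then
$+1$, and either part may be empty. It follows that
\[
\omega(x)=\max\Big(|x|,\ \max_{x'\in\supp\rho}\big(\omega(x')-|x-x'|\big)\Big).
\]
In other words, the limit diagram is the union of the rectangles whose outer corner
is a boundary point above $\supp\rho$. Given $\eps>0$, choose
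$x_1,\dots,x_m\in\supp\rho$ whose rectangles cover all but a fraction $\eps$ of it.
Let $r_k=\#\{i:\la_i-i\ge Nx_k\}$, and let $\tilde\la$ be the union of the rectangles
with $r_k$ rows and $\la_{r_k}$ columns. Then $|\la/\tilde\la|\le\eps n+o(n)$, and the
corner rows of $\tilde\la$ are among the $r_k$. By Proposition~\ref{prop:one},
w.h.p.
\[
\mathrm{lr}_Q(r_k,s)+\mathrm{lr}_P(r_k,t)-r_k\le N(\Delta(x_k)+\eps)\le\eps N
\qquad\text{for all }k.
\]
Lemma~\ref{lem:corners} gives $\pi_\omega((s,1]\times(t,1])\le(2+A)\eps$. So this mass
is zero.

Finally, let the $\la^{(n)}$ be dilations of a fixed diagram, and assume
\eqref{eq:frozen}. The corner rows of $\la$ are the $Ny(b_j)$. Since $y(b_j)>0$, one of
$h_{b_j}^*(s)$ and $h_{b_j}^*(t)$ is positive. A convex function vanishing at $0$ is
strictly increasing beyond any positive point where it is positive. So all the
inequalities \eqref{eq:frozen} are strict at any $(s'',t'')$ with $s<s''<s'$ and
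$t<t''<t'$. Lemma~\ref{lem:corners} with $\tilde\la=\la$ and
Proposition~\ref{prop:one} show that $\cN(s'',t'')=0$ w.h.p. We conclude with the
Glivenko--Cantelli theorem.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
The function $F$ increases from $-\infty$ to $+\infty$ on each component of
$\R\setminus\{b_1,\dots,b_m\}$. So each component contains one root $z_i(c)$ of
$F=-c$, and $z_i(0)=a_i$. The measure $m_c$ gives this root the mass
$1/F'(z_i(c))=-z_i'(c)$. Integrating in $c$ gives the formula for $h_{b_j}$. The
functions $h_{b_j}^*$ are then semialgebraic, and so is the set defined by
\eqref{eq:frozen}.

For the rectangle, $a_0=-k$, $b_1=1/k-k$, $y(b_1)=k$ and $F(z)=z-1/(z-b_1)$. Thus
\[
h_{b_1}(c)=\tfrac12\Big(c-k-\tfrac1k+\sqrt{(c+b_1)^2+4}\Big).
\]
This function is convex, with derivative $1/(1+k^2)$ at $0$. So $h^*_{b_1}(s)=0$ for
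$s\le1/(1+k^2)$. For larger $s$, we find
$h^*_{b_1}(s)=ks+(1-s)/k-2\sqrt{s(1-s)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avoid}]
Given its shape, $\sigma_n$ is uniform. Theorem~\ref{thm:limit} holds along every
sequence satisfying (H). It therefore also holds for random shapes that satisfy (H)
in probability, with a deterministic limit. We check this property.

Let $b<\infty$. The shape follows the Plancherel measure conditioned on having at
most $aN$ columns and $bN$ rows. Let $\mathcal P$ be the compact convex set of
$1$-Lipschitz functions $\omega$ that equal $|x|$ outside $[-b,a]$ and satisfy
$\int(\omega-|x|)=2$. Uniformly over the allowed diagrams, the Plancherel weight of
$\la$ is
\[
\exp\big(-n\,\mathcal H(N^{-1}\omega_\la(N\,\cdot))+o(n)\big),
\]
where the hook functional $\mathcal H$ is continuous and strictly convex on
$\mathcal P$ (see \cite{LS77,VK77} and \cite[Chapter 1]{Rom15}). Since $ab>1$, every
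element of $\mathcal P$ is a limit of allowed diagrams. There are only $e^{O(N)}$
diagrams of size $n$. So the rescaled shape converges in probability to the unique
minimizer of $\mathcal H$ on $\mathcal P$.

Let $b=\infty$. It suffices to show that, for some finite $b'$, w.h.p.\ $\sigma_n$ has
no decreasing subsequence of length $m=\lceil b'N\rceil$. Let $k=\lfloor aN\rfloor$,
and let $p_j$ be the number of permutations of size $j$ with no increasing subsequence
longer than $k$. By a theorem of Rains \cite{Rai98}, $p_j$ is the $2j$-th absolute
moment of the trace of a Haar unitary $k\times k$ matrix. H\"older's inequality gives
$p_{n-m}\le p_n^{1-m/n}$. The hook formula, applied to one allowed diagram with $O(N)$
rows, gives $p_n\ge(c_0n)^n$ for some $c_0>0$. Deleting a decreasing subsequence of
length $m$ leaves a permutation counted by $p_{n-m}$. So the probability that there is
one is at most
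\[
\binom nm^2\,\frac{p_{n-m}}{p_n}\le\Big(\frac{e^2n}{c_0m^2}\Big)^m ,
\]
which tends to $0$ if $b'$ is large.
\end{proof}

\end{document}
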